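# Exact criteria for the triviality of relative phantom maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye, Kishimoto and Matsushita gave a sufficient condition for all relative phantom maps out of a suspension to be relatively trivial. We weaken their hypothesis, remove the finite type assumption on the source, and prove converses. We also extend the McGibbon–Roitberg theorem to fibre inclusions, which answers a problem of Kishimoto and Matsushita. Finally, we show that the index of a free complex over a finite group exceeds the supremum of the indices of its finite subcomplexes by at most one.

## 1. Introduction

Let $\varphi\colon B\to Y$ be a map. A map $f\colon X\to Y$ from a CW complex is a *relative phantom map* to $\varphi$ if its restriction to every finite subcomplex lifts through $\varphi$ up to homotopy. It is *trivial* if $f$ itself lifts.

Write $u\sim v$ if $u$ and $v$ become homotopic after composition with every map from a finite complex. Thus $u\sim *$ means that $u$ is an ordinary phantom map. A relative phantom map $f$ out of a suspension is *relatively trivial* if it is a sum of trivial ones and ordinary phantom maps. Equivalently, $f\sim\varphi g$ for some $g$. The set $\mathrm{Ph}(X,\varphi)$ of relative phantom maps is called (relatively) trivial if all its elements are.

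Let $\mathcal F$ be the class of connected spaces with $\pi_n$ finitely generated for $n\ge2$. A complex has *finite type* if its skeleta are finite.

### Known results

The main theorem of Iriye, Kishimoto and Matsushita is the following.

> **Theorem** [IKM, Theorem 1.7]. Let $B,Y\in\mathcal F$ and let $X$ have finite type. Suppose $H_{n-1}(X;\mathbb Q)=0$ for every $n\ge2$ such that $\pi_n(\varphi)\otimes\mathbb Q$ is not injective. Then $\mathrm{Ph}(\Sigma X,\varphi)$ is relatively trivial.

They also restate relative triviality, for a given $X$, as a $\lim^1$ condition.

Kishimoto and Matsushita [KM, Proposition 1.4] treated finite type sources that need not be suspensions. Suppose the groups $\pi_*(Y,B)$ are finitely generated with trivial $\pi_1B$-action. They showed that $\mathrm{Ph}(X,\varphi)$ is trivial if $H^n(X;\mathbb Q)\otimes\pi_{n+1}(Y,B)=0$ for all $n\geq 1$.

Both rational conditions are only sufficient. For ordinary phantom maps there is an exact criterion, due to McGibbon and Roitberg [MR]. If $Y$ has finitely generated homotopy groups, then all phantom maps from finite type complexes to $Y$ are null if and only if there is a rational equivalence $\prod_\alpha K(\mathbb Z,n_\alpha)\to\Omega_0Y$. Kishimoto and Matsushita ask for a relative version of this theorem, both for general $\varphi$ [KM, Problem 5.2] and for fibre inclusions [KM, Problem 5.3].

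### New results for suspensions

Let $B,Y\in\mathcal F$. Our sources $X$ are connected, so $\Sigma X$ is simply connected and we may replace $B$ and $Y$ by their universal covers. Put $G=\Omega B$ and $p=\Omega\varphi\colon G\to\Omega Y$. For $n\ge1$ define

$$N_n=\ker\big(p_*\colon\pi_nG\otimes\mathbb Q\to\pi_n\Omega Y\otimes\mathbb Q\big).$$

Let $E_n\subset N_n$ be the span of the images of $\pi_n K(\mathbb Z,n)$ under all maps $\kappa\colon K(\mathbb Z,n)\to G$ with $p\kappa\sim*$. Call a self-map $e$ of $G$ *admissible* if $pe\sim p$. It need not be an H-map.

**Theorem A.** *Let $e$ be admissible. Then $\mathrm{Ph}(\Sigma X,\varphi)$ is relatively trivial in each of the following cases.*

1. *$X$ has finite type, and $H_n(X;\mathbb Q)=0$ whenever $e_*N_n\not\subset E_n$.*
2. *$X$ is any CW complex, and $H_n(X;\mathbb Q)=0$ whenever $e_*N_n\neq0$.*

With $e=\mathrm{id}$, part (2) is the theorem of [IKM] without the finite type assumption. Since $K(\mathbb Z,1)=S^1$, we have $E_1=N_1$. So part (1) shows in particular that their hypothesis for $\pi_2$ is never needed.

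We prove converses, including one for a prescribed set $S$ of positive degrees. To state it, put $G(1)=G$. For $n\ge2$, let $G(n)=G(n-1)$ if $n\notin S$. If $n\in S$, let $G(n)$ be the homotopy fibre of the tautological map
$$G(n-1)\to K\big(H_n(G(n-1);\mathbb Q),n\big).$$
Let $G_S$ be the homotopy limit of this tower, with projection $\rho\colon G_S\to G$.

**Theorem B.**

1. *$\mathrm{Ph}(\Sigma X,\varphi)$ is relatively trivial for every $X$ of finite type if and only if some admissible $e$ satisfies $e_*N_n\subset E_n$ for all $n$.*
2. *It is relatively trivial for every CW complex $X$ if and only if some admissible $e$ satisfies $e_*N_n=0$ for all $n$.*
3. *Suppose $\pi_2B$ is finite. It is relatively trivial for every CW complex $X$ with $H_n(X;\mathbb Q)=0$ for all $n\in S$ if and only if there is a map $e\colon G_S\to G$ such that $pe\sim p\rho$ and $e_*$ vanishes on $\ker(\pi_n(p\rho)\otimes\mathbb Q)$ for all $n\notin S$.*

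Part (3) determines exactly which sets of degrees can replace the set used in [IKM]. Their condition is the case $e=\rho$.

**Corollary 1.1.** *Let $k\geq 2$ and let $\varphi\colon S^k\to K(\mathbb Z,k)$ be the fundamental class. Then $\mathrm{Ph}(\Sigma X,\varphi)$ is trivial for every $X$ of finite type if and only if $k$ is odd or $k\in\{2,4,8\}$.*

Section 6 also shows that no criterion depending only on the rationalization of $\varphi$ can replace Theorem B(1).

### New results for arbitrary sources

The next theorem answers [KM, Problem 5.3].

**Theorem C.** *Let $\varphi\colon B\to Y$ be the principal fibration induced by a map $Y\to W$ with $W\in\mathcal F$, and let $V=\Omega W$ be its fibre. Suppose $B$ is equivalent to a connected complex of finite type. The following are equivalent.*

* *$\mathrm{Ph}(X,\varphi)$ is trivial for every $X$ of finite type.*
* *There is a fibrewise self-map $e$ of $B$ such that, for all $n\ge1$, $e_*(\pi_nV\otimes\mathbb Q)$ lies in the span of the images of $\pi_nK(\mathbb Z,n)$ under maps $K(\mathbb Z,n)\to V$.*

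If $B$ is contractible, then $e$ is an equivalence, and we recover the McGibbon–Roitberg criterion.

**Theorem D.** *Let $\varphi\colon B\to Y$ be a fibration over a connected base, with simply connected fibre $F\in\mathcal F$. The following are equivalent.*

* *(a) $\mathrm{Ph}(X,\varphi)$ is trivial for every CW complex $X$.*
* *(b) Some fibrewise self-map of $B$ induces zero on $\pi_*F\otimes\mathbb Q$.*
* *(c) There is a map $\varphi'\colon B'\to Y$, whose homotopy fibre is connected with finite homotopy groups, such that each of $\varphi,\varphi'$ lifts through the other up to homotopy.*

*Suppose in addition that, up to homotopy, either $B$ has finite type and $F$ is a finite complex, or $B$ and $Y$ are simply connected finite complexes. Then these conditions are also equivalent to:*

* *(d) $\mathrm{Ph}(X,\varphi)$ is trivial for every $X$ of finite type.*

Theorems C and D settle [KM, Problem 5.2] for the maps they cover. We do not settle it for every $\varphi$.

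The motivation of [IKM] was a topological version of the de Bruijn–Erdős theorem. For a finite group $\Gamma$, let $\mathbb E_n$ be the join of $n+1$ copies of $\Gamma$. The *index* of a free $\Gamma$-CW complex is the least $n$ such that it admits a $\Gamma$-map to $\mathbb E_n$. It is shown in [IKM] that for $\Gamma=\mathbb Z/2$ the index can exceed the indices of all finite subcomplexes. We determine the largest possible excess.

**Theorem E.** *If every finite invariant subcomplex of a free $\Gamma$-CW complex $X$ has index at most $n$, then $X$ has index at most $n+1$. This bound is attained for every $\Gamma\ne1$ and every $n\ge1$.*

The use of towers of finite sets comes from [IKM] and [KM]. The twisting in Lemma 5.3 follows the idea behind spaces of the same $n$-type [G]. Lemma 7.2 uses Zabrodsky's method of mixing homotopy types.

## 2. Preliminaries

Spaces have the homotopy type of CW complexes, and homotopy limits are replaced by CW approximations when necessary. Through Section 6, maps are pointed and sources are connected. We give sources a single vertex. We use the following standard facts.

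**(F1)** A connected nilpotent space with finitely generated homotopy groups is equivalent to a complex of finite type [MP].

**(F2)** A directed inverse system of nonempty finite sets has nonempty limit.

**(F3)** Compatible homotopy classes on an increasing sequence of subcomplexes exhausting $X$ come from a map on $X$. If $Z$ is a connected loop space, then for every $X$ the map $[X,Z]\to\lim_K[K,Z]$ is onto, where $K$ ranges over the finite subcomplexes. The second statement is a consequence of Adams's representability theorem [A2].

**(F4)** Let $Z$ be connected and simple, with finitely generated homotopy groups. Let $\eta\colon Z\to\hat Z=\prod_\ell Z^\wedge_\ell$ be its profinite completion. Then:

* $[K,Z]\to[K,\hat Z]$ is injective for finite $K$;
* $\pi_nZ^\wedge_\ell=\pi_nZ\otimes\mathbb Z_\ell$;
* $[-,Z_\ell^\wedge]$ takes mod $\ell$ homology equivalences to bijections.

Completion preserves H-spaces, and fibrations of simply connected spaces. See [BK, MP].

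For a connected H-space $Z$ and a complex $K$, let $\langle K,Z\rangle_n\subset[K^n,Z]$ be the set of classes that extend over $K^{n+1}$. For $n\ge1$, altering a map on the $n$-cells by a cocycle defines an action $g\mapsto g+c$ of $H^n(K;\pi_nZ)$ on this set. Elementary obstruction theory gives the following.

**(O1)** Two classes agree on $K^{n-1}$ if and only if they lie in the same orbit.

**(O2)** The action commutes with restriction to subcomplexes. Also $h(g+c)=hg+h_*c$ for every map $h\colon Z\to Z'$, whether or not $h$ is an H-map.

**(O3)** $g\cdot(*+c)=g+c$, where the dot is the product in $Z$.

If $K$ has finite type, let $D_n(K)\subset H^n(K;\pi_nG)$ be the subgroup of classes whose rationalization lies in $H^n(K;N_n)$. It is finitely generated.

**Lemma 2.1.** *If $g,g'\in\langle K,G\rangle_n$ agree on $K^{n-1}$ and $pg=pg'$, then $g'\in g+D_n(K)$.*

*Proof.* Write $g'=g+c$, so that $pg=pg+p_*c$. The rational Hurewicz map of a connected loop space is injective. So there is a map $\Omega Y\to K(\pi_n\Omega Y\otimes\mathbb Q,n)$ that induces rationalization on $\pi_n$. Applying (O2) to this map shows that $p_*c$ is rationally zero. ∎

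In proving Theorems A and B we take adjoints. Relative triviality of $\mathrm{Ph}(\Sigma X,\varphi)$ then says that for every relative phantom map $f\colon X\to\Omega Y$ to $p$, there is $g\colon X\to G$ with $pg\sim f$.

## 3. Sufficiency for sources of finite type

The sets of partial lifts may be infinite. The following lemma extracts finite subsets to which (F2) applies.

**Lemma 3.1.** *Let $L_0\leftarrow L_1\leftarrow\cdots$ be a tower of nonempty sets, with $L_0$ a point. Let $e$ be an endomorphism of the tower, and let a group $\mathcal K$ act on the tower from the right. The action need not commute with $e$. Suppose $e$ maps each fibre of each map $L_n\to L_{n-1}$ into finitely many $\mathcal K$-orbits. Then $\lim L_n\ne\emptyset$.*

*Proof.* We construct finite sets $\Phi_n\subset L_n$, with $\Phi_n$ mapping into $\Phi_{n-1}$, such that

* (i) $e\Phi_n\subset\Phi_n\mathcal K$;
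* (ii) for each $m\ge n$, some element of $L_m$ maps into $\Phi_n$.

Take $\Phi_0=L_0$. Given $\Phi_{n-1}$, let $\Psi$ be its preimage in $L_n$. By hypothesis, $e\Psi$ meets only finitely many orbits. By (i) for $\Phi_{n-1}$, each of these orbits meets $\Psi$. Form $\Phi_n$ by choosing one point of $\Psi$ in each of them. Then $e\Psi\subset\Phi_n\mathcal K$, which gives (i).

For $m\ge n$, choose $g\in L_m$ mapping into $\Phi_{n-1}$. Its image in $L_n$ lies in $\Psi$, so $(eg)k$ maps into $\Phi_n$ for some $k\in\mathcal K$. This gives (ii).

By (ii) the sets $\Phi_n$ are nonempty, so (F2) applies. ∎

**Proof of Theorem A(1).** Let $f\colon X\to\Omega Y$ be a relative phantom map to $p$. Put
$$L_n=\{g\in\langle X,G\rangle_n: pg=f|X^n\},\qquad \mathcal K=\{k\in[X,G]:pk\sim*\}.$$
The sets $L_n$ are nonempty. Composition with $e$ preserves them because $e$ is admissible. Since $p$ is a loop map, $\mathcal K$ is a group, and it acts on the tower by right multiplication.

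Let $C_n\subset H^n(X;\pi_nG)$ be generated by the classes $\kappa_*u$, where $u\in H^n(X;\mathbb Z)$ and $\kappa\colon K(\mathbb Z,n)\to G$ satisfies $p\kappa\sim*$. The composite $\kappa\circ u$ belongs to $\mathcal K$ and restricts to $*+\kappa_*u$ on $X^n$. By (O3), adding an element of $C_n$ does not change the $\mathcal K$-orbit.

The hypothesis gives
$$e_*D_n(X)\otimes\mathbb Q\ \subset\ H^n(X;E_n)=C_n\otimes\mathbb Q .$$
So the finitely generated group $e_*D_n(X)$ meets only finitely many cosets of $C_n$. By Lemma 2.1 and (O2), $e$ maps the fibre through $g\in L_n$ into $eg+e_*D_n(X)$, hence into finitely many orbits.

Lemma 3.1 gives an element of $\lim L_n$. By (F3) it comes from a map $g\colon X\to G$, and $pg\sim f$. ∎

This also proves sufficiency in Theorem B(1).

**Proof of sufficiency in Theorem C.** Use Moore paths, so that $V$ acts fibrewise on $B$. Given a relative phantom map $f\colon X\to Y$, let $L_n$ be the set of vertical homotopy classes of those lifts of $f|X^n$ that extend to lifts over $X^{n+1}$. Both $e$ and $\mathcal K=[X,V]$ act on this tower of nonempty sets.

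For each $b\in B$, the map $v\mapsto bv$ identifies $\pi_nV$ with $\pi_n$ of the fibre based at $b$. So obstruction theory for lifts has constant coefficients. Since $B$ is connected, $e$ induces the same homomorphism $e_*$ at every $b$. Hence the nonempty fibres of $L_n\to L_{n-1}$ are orbits of $H^n(X;\pi_nV)$, and
$$e(g+c)=eg+e_*c,\qquad g\cdot(*+c)=g+c .$$

Define $C_n$ as above, now using all maps $K(\mathbb Z,n)\to V$. By hypothesis, $e_*H^n(X;\pi_nV)$ meets only finitely many cosets of $C_n$. So Lemma 3.1 gives compatible classes of lifts on all skeleta. By vertical homotopy extension they assemble to a lift of $f$. ∎

## 4. Sufficiency for arbitrary sources

Let $\mathcal C_S$ be the class of connected complexes $X$ with $H_n(X;\mathbb Q)=0$ for all $n\in S$.

**Lemma 4.1.** *Suppose $\pi_2B=\pi_1G$ is finite.*

1. *$G_S\in\mathcal C_S$.*
2. *$\rho$ is a mod $\ell$ homology equivalence for every prime $\ell$, and is onto on $\pi_n$ for $n\notin S$.*
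3. *If $X\in\mathcal C_S$, every finite subcomplex $K$ lies in a finite subcomplex $K^+$ such that the restriction to $K$ of every map $K^+\to G$ lifts to $G_S$.*

*Proof.* The connectivity of $G_S\to G(n)$ tends to infinity, so for (1) and (2) it suffices to examine each stage.

(1) We have $H_1(G;\mathbb Q)=0$ and $H_2(G;\mathbb Q)\cong\pi_2G\otimes\mathbb Q$. If $2\in S$, it follows that the nilpotent space $G(2)$ has torsion $\pi_1$ and $\pi_2$. Hence its rational homology vanishes in degrees 1 and 2.

For $n\ge3$ in $S$, put $A=H_n(G(n-1);\mathbb Q)$. Consider the rational Serre spectral sequence of the principal fibration
$$K(A,n-1)\to G(n)\to G(n-1).$$
The transgression from $H_n$ of the base is an isomorphism. The base has $H_1=0$ and the fibre has $H_n=0$. So $H_n(G(n);\mathbb Q)=0$, and the lower rational homology is unchanged.

(2) If $A$ is a rational vector space and $n\geq 2$, then $K(A,n-1)$ is mod $\ell$ acyclic. The map $G(k)\to G(k-1)$ is onto on $\pi_n$ unless $n=k\in S$.

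(3) Let $d\geq\max(1,\dim K)$. Homology commutes with directed unions. So there are finite subcomplexes $K=K_d\subset\dots\subset K_1=K^+$ such that $H_n(K_n;\mathbb Q)\to H_n(K_{n-1};\mathbb Q)$ is zero for $n\in S$ with $2\le n\le d$. Any map $K_{n-1}\to G(n-1)$ then lifts to $G(n)$ on $K_n$. Beyond stage $d$ there are no obstructions on $K$. ∎

**Proof of Theorem A(2) and of sufficiency in Theorem B(2) and B(3).** We treat the cases together.

For B(3), put $U=G_S$ and let $\eta\colon G\to\hat G$ be the completion. By Lemma 4.1(2) and (F4), there is $\epsilon\colon G\to\hat G$ with $\epsilon\rho\simeq\eta e$. For A(2), which contains sufficiency in B(2), instead put $U=\hat G=G$, $\rho=\eta=\mathrm{id}$ and $\epsilon=e$. In both cases,

$$\text{for each }n\geq 1,\quad H_n(X;\mathbb Q)=0\quad\text{or}\quad\epsilon_*N_n=0. \tag{4.1}$$

For B(3) this uses the surjectivity of $\pi_n(\rho)$ for $n\notin S$.

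Let $f\colon X\to\Omega Y$ be a relative phantom map to $p$. For finite $K\subset X$ define
$$L^0(K)=\{g\in[K,G]:pg=f|K\},$$
$$L^{r+1}(K)=\{eu: u\in[K,U],\ \rho u\in L^r(K)\}.$$
These sets are preserved by restriction. They decrease with $r$, because $pe\sim p\rho$. They are nonempty by induction on $r$, using Lemma 4.1(3) in the case of B(3).

*Claim. For every $K$ and $n\geq 0$ there is a finite $K'\supset K$ such that $L^n(K')$ has finite image in $\langle K,G\rangle_n$.*

The case $n=0$ is trivial. Let $n\ge1$. If $H_n(X;\mathbb Q)=0$, choose a finite $K_1\supset K$ such that $H^n(K_1;\mathbb Q)\to H^n(K;\mathbb Q)$ is zero. Otherwise put $K_1=K$. Choose $K'$ by induction for $K_1$ and $n-1$.

By Lemma 2.1, the image of $L^{n-1}(K')$ in $\langle K_1,G\rangle_n$ lies in finitely many $D_n(K_1)$-orbits. The homomorphism
$$D_n(K_1)\to H^n(K;\pi_n\hat G),\qquad c\mapsto\epsilon_*c|K,$$
is rationally zero by (4.1). Its domain is finitely generated, so its image is finite. By (O2), $\epsilon L^{n-1}(K')$ has finite image in $\langle K,\hat G\rangle_n$. Finally, $\eta L^n(K')\subset\epsilon L^{n-1}(K')$, and $\eta$ is injective on $[K^n,G]$. This proves the claim.

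Now put
$$M(K)=\bigcap_{r\ge0,\ K'\supset K}L^r(K')|_K .$$
The sets being intersected are nonempty and form a downward directed family. By the claim with $n=\dim K$, one of them is finite. So $M(K)$ is finite and nonempty. The sets $M(K)$ form an inverse system under restriction. By (F2) and (F3), there is $g\colon X\to G$ with $g|K\in M(K)$ for all $K$. Thus $pg\sim f$. ∎

## 5. Necessity

We construct relative phantom maps by attaching test complexes along spheres.

**Lemma 5.1.** *Let $q\colon U\to Z$ be a fibration with fibre $V$. Let $x_i\colon S^{n_i}\to V$ be maps, and let $S^{n_i}\subset T_i$ be CW inclusions. Suppose $x_i$ extends, as a map into $V$, over every finite subcomplex of $T_i$ containing $S^{n_i}$. Let $X$ be obtained from $U$ by attaching each $T_i$ along $x_i$. Then the map $f\colon X\to Z$ that equals $q$ on $U$ and is constant on each $T_i$ is a relative phantom map to $q$.*

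*Proof.* A compact subset of $X$ lies in the union of $U$ and finitely many finite subcomplexes of the $T_i$. On this union, the identity of $U$ and the given extensions define a lift. ∎

Suppose $U$ and the $T_i$ have finite type, each $T_i$ is $(n_i-1)$-connected with $n_i\geq 2$, and each degree occurs finitely often among the $n_i$. Then $X$ has finite type up to homotopy.

### Arbitrary sources

**Lemma 5.2.** *For $n\ge1$ there is a countable complex $T$ containing a sphere $S^n$, with class $a\in\pi_nT$, such that:*

1. *every finite subcomplex containing $S^n$ retracts onto $S^n$;*
2. *every homomorphism from $\pi_nT$ to a finitely generated abelian group sends $a$ to a torsion element;*
3. *$H_*(T,S^n)$ is concentrated in degree $n$.*

*Proof.* Take a wedge of $n$-spheres $a,b_1,b_2,\dots$, and attach $(n+1)$-cells imposing the relations
$$b_j=(j+1)b_{j+1}+a\qquad(j\ge1).$$
For $n=1$, read these multiplicatively. The relative cellular boundary map is injective, which gives (3). For (1), send a sufficiently late $b_j$ to zero and solve for the earlier ones.

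For (2), let $\lambda\colon\pi_nT\to\mathbb Z$ be a homomorphism, and put $M=\max(|\lambda a|,|\lambda b_1|)$. We have $\lambda b_{j+1}=(\lambda b_j-\lambda a)/(j+1)$. By induction $|\lambda b_j|\le M$, and therefore $|\lambda b_{j+1}|\le 2M/(j+1)$. So the integers $\lambda b_j$ vanish for large $j$, and $\lambda a=0$. ∎

**Proof of necessity in Theorem B(2) and B(3).** For B(2), take $S=\emptyset$, so that $G_S=G$. Replace $p\rho$ by a fibration. For each $n\notin S$ and each $x\in\ker\pi_n(p\rho)$, represent $x$ in the fibre and attach the complex of Lemma 5.2 along it.

Lemma 5.1 gives a relative phantom map $f\colon X\to\Omega Y$ to $p\rho$, hence to $p$. In the case of B(3), $X\in\mathcal C_S$ by Lemmas 4.1(1) and 5.2(3). So by hypothesis there is $g\colon X\to G$ with $pg\sim f$. Its restriction $e$ to $G_S$ satisfies $pe\sim p\rho$. By Lemma 5.2(2), each $e_*x$ is torsion. ∎

### Sources of finite type

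Fix $n\ge2$, and let $Q$ be a finite type model of $K(\mathbb Z,n)$ with $n$-skeleton $S^n$. For each $m\ge n$ there is a map

$$\alpha_m\colon Q^m\to\Omega S^{n+1}\quad\text{of degree }d_m\ne0\text{ on }\pi_n. \tag{5.1}$$

Indeed, $K(\mathbb Q,n)$ is a factor of $(\Omega S^{n+1})_{\mathbb Q}$, and $[Q^m,(\Omega S^{n+1})_{\mathbb Q}]$ is the rationalization of the nilpotent group $[Q^m,\Omega S^{n+1}]$ [HMR, Chapter II]. So a positive power of the fundamental class comes from the latter group.

**Lemma 5.3.** *Let $A$ be a countable abelian group, and let $I_n\supset I_{n+1}\supset\cdots$ be subgroups with intersection $I$. There are an $(n-1)$-connected complex $T$ of finite type, a sphere $S^n\subset T$ with class $a$, and maps $\beta_m\colon Q^m\to T$ for $m\ge n$, with the following properties.*

1. *The suspension map $S^n\to\Omega S^{n+1}$ extends over every finite subcomplex of $T$ containing $S^n$.*
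2. *Let $b_m\in\pi_nT$ be the restriction of $\beta_m$ to $Q^n$. If a homomorphism $\lambda\colon\pi_nT\to A$ satisfies $\lambda b_m\in I_m$ for all $m$, then $\lambda a$ has finite order modulo $I$.*

*Proof.* Write $J=\Omega S^{n+1}$. Given a sequence $\delta_m\in\{0,1\}$, form the reduced telescope of the maps
$$J\times Q^m\to J\times Q^{m+1},\qquad(z,w)\mapsto\big(z\cdot\alpha_m(w)^{\delta_m},\,w\big).$$
Each map is a shear equivalence followed by an $m$-connected inclusion. So the telescope has the homotopy groups of $J\times Q$. By (F1) it has a finite type model $T$.

Let $a$ be the bottom class of the first copy of $J$, made into a subcomplex by a mapping cylinder. Let $\beta_m$ be given by the inclusion of $Q^m$ at stage $m$. Any finite subcomplex of $T$ maps into a finite part of the telescope. That part retracts to some $J\times Q^m$ and then projects to $J$, with degree one on $a$. This proves (1).

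In $\pi_nT$ we have
$$b_m=b_n-s_ma,\qquad s_m=\sum_{n\le j<m}\delta_jd_j .$$
Enumerate the pairs $(x,y)\in A^2$ in which $x$ has infinite order modulo $I$. For (2), it suffices to choose the $\delta_j$ so that every such pair satisfies $y-s_mx\notin I_m$ for some $m$.

Suppose $\delta_j$ has been chosen for $j<m$, and let $(x,y)$ be the next pair. Since $d_mx\notin I$, there is $m'>m$ with $d_mx\notin I_{m'}$. Put $\delta_j=0$ for $m<j<m'$. The two choices of $\delta_m$ give values of $y-s_{m'}x$ that differ by $d_mx$. So one of them lies outside $I_{m'}$. Make that choice and continue. If there are no pairs, any sequence will do. ∎

**Proof of necessity in Theorems B(1) and C.** We use common notation for the two cases.

* For B(1), take $\varphi$ to be a fibration with fibre $F$. Put $U=G$, $q=p$, $V=\Omega F$ and $A_n=\pi_nG$. Call a map $t$ into $G$ *vertical* if $pt\sim*$. Choose maps $x_i\colon S^{n_i}\to V$ whose classes in $G$ form a basis of $\bigoplus_{n\ge2}N_n$.
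* For C, put $U=B$, $q=\varphi$, $V=\Omega W$ and $A_n=\pi_nV$. A *vertical* map is a map into $V$. Choose maps $x_i\colon S^{n_i}\to V$ forming a basis of $\bigoplus_{n\ge2}\pi_nV\otimes\mathbb Q$.

The required condition is automatic in degree 1. So it suffices to find a self-map $e'$ of $U$, admissible or fibrewise respectively, such that each $e'_*x_i$ has a nonzero multiple that extends to a vertical map on $Q_i=K(\mathbb Z,n_i)$. We apply the hypothesis twice.

*Step 1: extension over every skeleton.* For each $n\geq 2$ and $m\geq n$, let $I_m^{(n)}\subset A_n$ consist of the restrictions to $S^n$ of vertical maps on $Q^m$. These sets decrease with $m$. They are subgroups, because vertical maps can be multiplied and inverted. Let $I^{(n)}$ be their intersection.

Let $T_i$ be the complex given by Lemma 5.3 for these subgroups in degree $n_i$. Since $V$ is a loop space, $x_i$ factors through $\Omega S^{n_i+1}$. So Lemma 5.1 gives a relative phantom map $f$ on the finite type space $U\cup\bigcup_iT_i$.

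By hypothesis there is a map $g$ from this space to $U$, with $qg\sim f$ in case B(1) and $qg=f$ in case C. Then $e=g|U$ is admissible or fibrewise, respectively, and each $g|T_i$ is vertical. By Lemma 5.3(2), $e_*x_i$ has finite order modulo $I^{(n_i)}$. After replacing the $x_i$ by nonzero multiples, we have
$$e_*x_i\in I^{(n_i)}\quad\text{for all }i. \tag{5.2}$$

*Step 2: extension over all of $Q_i$.* Let $X'$ be obtained from $U$ by attaching each $Q_i$ along $x_i$. It has finite type up to homotopy.

In case C, let $f'\colon X'\to Y$ equal $\varphi$ on $B$ and be constant on each $Q_i$. By (5.2), the lift $e$ extends over $B\cup\bigcup_{n_i\le m} Q_i^m$ for every $m$. So $f'$ is a relative phantom map, and it has a lift $g'$. Then $e'=g'|B$ is fibrewise, and $g'|Q_i$ is a vertical extension of $e'x_i$. This proves Theorem C.

In case B(1), replace $G$ by a finite type model and make the $x_i$ cellular. Regard $X'$ as the reduced double mapping cylinder of
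$$G\leftarrow\bigvee_i S^{n_i}\to\bigvee_i Q_i .$$
Let $X'_m$ be the finite subcomplex consisting of $G^m$ together with the cylinders and the skeleta $Q_i^m$ for $n_i\le m$. Let $R_m\subset[X'_m,\Omega Y]$ be the set of classes that lift through $p$, restrict to $p$ on $G^m$, and are null on each $Q_i^m$. These sets form a tower, and they are nonempty by (5.2).

Each $R_m$ is finite. To see this, represent a class by a map equal to $p$ on $G^m$ and constant on the $Q_i^m$. It is then determined by null-homotopies of the finitely many maps $px_i$. The classes of null-homotopies of $px_i$ form a torsor under $\pi_{n_i+1}\Omega Y$. Changing one by the restriction of a self-homotopy of the constant map on $Q_i^m$ does not change the class in $[X'_m,\Omega Y]$. These restrictions form the image of
$$[\Sigma Q_i^m,\Omega Y]\to\pi_{n_i+1}\Omega Y .$$
By the adjoint of (5.1), this image contains a nonzero multiple of the whole group. So it has finite index, and $R_m$ is finite.

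By (F2) and (F3), there is a relative phantom map $f'\colon X'\to\Omega Y$ with $f'|G\sim p$ and $f'|Q_i\sim*$. By hypothesis, $f'\sim pg'$ for some $g'$. Then $e'=g'|G$ is admissible, and $g'|Q_i$ is a vertical map whose bottom class is $e'_*x_i$. ∎

Theorems A, B and C are now proved.

## 6. Examples

**Proof of Corollary 1.1.** Phantom maps from a finite type complex to $K(\mathbb Z,k)$ are null. So triviality and relative triviality coincide, and Theorem B(1) applies with $G=\Omega S^k$.

If $k$ is odd, all $N_n$ vanish. Suppose $k$ is even. Then the only nonzero $N_n$ is $N_{2k-2}\cong\mathbb Q$.

For $k=2,4,8$, the Hopf fibration gives $\Omega S^k\simeq S^{k-1}\times\Omega S^{2k-1}$. The retraction onto the first factor is the identity on $H^{k-1}$, so it is admissible. It kills $N_{2k-2}$.

Next we show that $E_{2k-2}=0$ for every even $k$. A generator $y$ of $H^{2k-2}(\Omega S^k;\mathbb Z)$ detects $N_{2k-2}$, and $y^j$ is divisible by $j!$ for every $j$. Let $\kappa\colon K(\mathbb Z,2k-2)\to\Omega S^k$ pull $y$ back to $t$ times the fundamental class. Pull back further along a generator of $H^{2k-2}(\mathbb CP^\infty;\mathbb Z)$. This shows that $j!$ divides $t^j$ for all $j$, so $t=0$.

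Finally, let $k\ne2,4,8$ be even, and let $e$ be admissible. The $(2k-2)$-skeleton of the James model of $\Omega S^k$ is $S^{k-1}\cup_{[\iota,\iota]}D^{2k-2}$. The map $e$ has degree one on the bottom cell. If $d$ is its degree on the top cell, then $d[\iota,\iota]=[\iota,\iota]$. By Adams [A1], the Whitehead square on $S^{k-1}$ is nonzero, so $d\neq0$. Hence $e_*N_{2k-2}\ne0=E_{2k-2}$, and the criterion fails. ∎

**Example 6.1 (the property is not rational).** The stabilization map $\psi\colon S^4\to\Omega^\infty\Sigma^\infty S^4$ has the same rationalization as $S^4\to K(\mathbb Z,4)$. On $\pi_7$ it is a surjection $\mathbb Z\oplus\mathbb Z/12\to\mathbb Z/24$ that sends the Hopf class $\nu$ to a generator.

If $e$ is admissible for $\psi$, then $e_*\nu$ also maps to a generator, so it has infinite order. As above, $E_6=0$. By Theorem B(1), $\mathrm{Ph}(\Sigma X,\psi)$ fails to be relatively trivial for some $X$ of finite type. By Corollary 1.1, this never happens for $S^4\to K(\mathbb Z,4)$.

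**Example 6.2 (the two classes of sources differ).** For the reduction $K(\mathbb Z,k)\to K(\mathbb Z/2,k)$ with $k\geq 2$, multiplication by 2 shows that $E_{k-1}=N_{k-1}$. Every admissible map has odd degree. So the criterion of B(1) holds and that of B(2) fails.

## 7. Proof of Theorem D

From now on maps need not be pointed. This does not affect the existence of lifts in Theorem D, since $F$ is connected.

**Lemma 7.1.** *Suppose the homotopy fibres of $\varphi'\colon B'\to Y$ have finitely many components and finite homotopy groups. Then every relative phantom map to $\varphi'$, from any CW complex $X$, is trivial.*

*Proof.* Make $\varphi'$ a fibration and pull it back to a fibration $P\to X$. This has a section over each finite subcomplex. The Kan fibration $\mathrm{Sing}\,P\to\mathrm{Sing}\,X$ retracts fibrewise onto a minimal fibration $M\to\mathrm{Sing}\,X$, and minimal fibrations are fibre bundles [M, §§10–11].

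A minimal Kan complex with finitely many components and finite homotopy groups has finitely many simplices in each dimension. This follows by induction, since simplices with a given boundary are determined by their homotopy class relative to it. Hence the set $M_\sigma$ of simplices over any simplex $\sigma$ of $\mathrm{Sing}\,X$ is finite. It is also nonempty.

A section of $M$ is a point of the compact space $\prod_\sigma M_\sigma$ that is compatible with all faces and degeneracies. These are closed conditions. Finitely many of them involve only singular simplices lying in one finite subcomplex of $X$, so they can be satisfied simultaneously. By compactness, $M$ has a section.

Thus the homotopy equivalence $|\mathrm{Sing}\,X|\to X$ lifts to $P$, and $P\to X$ has a section. ∎

**(c) implies (a).** A relative phantom map to $\varphi$ is also one to $\varphi'$. By Lemma 7.1 it lifts to $B'$, and hence to $B$.

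**(a) implies (b).** Attach the complexes of Lemma 5.2 to $B$ along spheres in $F$ that form a basis of $\pi_*F\otimes\mathbb Q$. By (a), the map of Lemma 5.1 has a lift. This lift restricts to a fibrewise self-map of $B$, and it maps each attached complex into $F$. Now apply Lemma 5.2(2).

**(b) implies (c).** Let $e$ be the given self-map, and let $B'\to Y$ be the fibrewise homotopy limit of $\cdots\xrightarrow{e}B\xrightarrow{e}B$. A lift to $B'$ is a sequence of lifts $s_j$ to $B$ together with vertical homotopies $s_j\simeq es_{j+1}$.

The maps in the tower $(\pi_nF,e_*)$ have finite image. So this tower has finite limit and vanishing $\lim^1$. By the Milnor sequence, the fibre of $B'\to Y$ is connected and has finite homotopy groups.

It remains to lift $\varphi$ to $B'$. Let $K\to B$ be a map from a finite complex. Let $\Lambda$ be the nonempty set of vertical homotopy classes of lifts of the composite $K\to Y$ to $B$.

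If two lifts agree on $K^{n-1}$, their composites with $e$ differ on each $n$-cell by a torsion element of $\pi_nF$. There are finitely many such elements. By induction, $e^n\Lambda$ has only finitely many restrictions to $K^n$. In particular, $e^{\dim K}\Lambda$ is finite.

So $e$ has a periodic point in $\Lambda$, and its orbit gives a lift of $K\to Y$ to $B'$. By Lemma 7.1, $\varphi$ lifts to $B'$.

Clearly (a) implies (d). For the converse we need another test complex.

**Lemma 7.2.** *Under the additional hypothesis of Theorem D, for each $n\ge2$ there is an $(n-1)$-connected complex $T\supset S^n$ of finite type such that:*

1. *every finite subcomplex containing $S^n$ retracts onto $S^n$;*
2. *every map $T\to F$ is zero on $\pi_n\otimes\mathbb Q$.*

*Proof.* Let $P$ be the $(2n-1)$-st Postnikov section of $S^n$. For a prime $\ell$, let $P_\ell$ be the homotopy pullback of
$$S^n[1/\ell]\to P[1/\ell]\leftarrow P .$$
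The fibre of $P_\ell\to P$ is $(2n-1)$-connected, and its homotopy groups are finite of order prime to $\ell$. So $P_\ell$ is $(n-1)$-connected and of finite type, and $P_\ell\to P$ is a mod $\ell$ homology equivalence. Let $\iota_\ell$ be the canonical generator of $\pi_nP_\ell\cong\mathbb Z$. Put $T=P_2\vee P_3$, and use a mapping cylinder to include $S^n$ as the class $\iota_2+\iota_3$.

The space $S^n[1/\ell]$ is a telescope of maps of degree $\ell$. So each skeleton of $P_\ell$ of dimension greater than $n$ maps to $S^n$ with degree a power of $\ell$ on $\iota_\ell$. Powers of 2 and 3 are coprime. Composing with suitable self-maps of $S^n$ therefore gives degree one on $\iota_2+\iota_3$. This proves (1).

For (2) we use Zabrodsky's extension [Z] of Miller's theorem. If $P$ is simply connected and of finite type, with finitely many nonzero homotopy groups, and $Z$ is a simply connected finite complex, then $\mathrm{Map}_*(P,Z^\wedge_\ell)$ is weakly contractible.

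Apply this to $F$, or to $B$ and $Y$ together with the completed fibration. In either case every map $P\to F^\wedge_\ell$ is null. By (F4), so is every map $P_\ell\to F_\ell^\wedge$. The kernel of $\pi_nF\to\pi_nF\otimes\mathbb Z_\ell$ is finite, so (2) follows. ∎

Using these complexes in the proof that (a) implies (b) produces a source of finite type. So (d) implies (b), and Theorem D is proved. ∎

## 8. Proof of Theorem E

Put $\mathbb B_n=\mathbb E_n/\Gamma$. A free $\Gamma$-complex $X$ has index at most $n$ exactly when its classifying map $X/\Gamma\to B\Gamma$ lifts to $\mathbb B_n$ up to homotopy. The case $n=0$ follows directly from Lemma 7.1, so let $n\ge1$.

*Claim. The inclusion $\mathbb B_n\to\mathbb B_{n+1}$ factors up to homotopy through a connected complex $Z$ with finite homotopy groups.*

The map $\mathbb B_{n+1}\to B\Gamma$ has the $n$-connected homotopy fibre $\mathbb E_{n+1}$. Let $\mathbb B_{n+1}\to R\to B\Gamma$ be its fibrewise rationalization. The cohomology of $\Gamma$ with coefficients in a $\mathbb Q\Gamma$-module vanishes in positive degrees. So $R\to B\Gamma$ has a section $\sigma$, and $\sigma$ is $n$-connected.

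Let $Z'$ be the homotopy pullback of $\mathbb B_{n+1}\to R\xleftarrow{\sigma}B\Gamma$. Since $\dim\mathbb B_n\le n$, the inclusion lifts to a map $\mathbb B_n\to Z'$.

The homotopy fibre of $Z'\to B\Gamma$ is that of $\mathbb E_{n+1}\to(\mathbb E_{n+1})_{\mathbb Q}$. It is connected, with torsion abelian homotopy groups. Hence $\pi_1Z'$ is locally finite, and the higher homotopy groups of $Z'$ are torsion.

The kernel of $\pi_1\mathbb B_n\to\pi_1Z'$ therefore has finite index, so it is finitely generated. Kill it by attaching finitely many 2-cells, and extend the map to $Z'$. The result is a finite complex with finite fundamental group, so its higher homotopy groups are finitely generated.

Successively, for $k=2,3,\dots$, attach finitely many $(k+1)$-cells to kill the kernel on $\pi_k$, extending the map each time. In the union $Z$, each $\pi_kZ$ is a finitely generated subgroup of $\pi_kZ'$, hence finite. This proves the claim.

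By the claim, $X/\Gamma\to B\Gamma$ is a relative phantom map to the composite $Z\to\mathbb B_{n+1}\to B\Gamma$. By Lemma 7.1 it lifts to $Z$, and hence to $\mathbb B_{n+1}$. So $X$ has index at most $n+1$.

For sharpness, let $\Gamma\neq1$, and choose cellular maps $x_i\colon S^n\to\mathbb E_n$ whose classes generate $H_n(\mathbb E_n)$. Let $T$ be the complex of Lemma 5.2. Form $X$ by attaching to $\mathbb E_n$ a copy of $\Gamma\times T$ along $(\gamma,s)\mapsto\gamma x_i(s)$, for each $i$. By Lemma 5.2(1), every finite invariant subcomplex of $X$ has index at most $n$.

Suppose there were a $\Gamma$-map $X\to\mathbb E_n$. By Lemma 5.2(2), its restriction to $\mathbb E_n$ would be zero on $H_n$. Since $\mathbb E_n$ is equivalent to a wedge of $n$-spheres, this restriction would have Lefschetz number 1. But the cellular chain groups of $\mathbb E_n$ are free $\mathbb Z\Gamma$-modules, so the Lefschetz number of an equivariant self-map is divisible by $|\Gamma|$. This contradiction shows that $X$ has index exactly $n+1$. ∎

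## References

Numbered statements in [IKM] and [KM] refer to the arXiv versions.

[A1] J. F. Adams, *On the non-existence of elements of Hopf invariant one*, Ann. of Math. 72 (1960), 20–104.

[A2] J. F. Adams, *A variant of E. H. Brown's representability theorem*, Topology 10 (1971), 185–198.

[BK] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.

[G] B. Gray, *Spaces of the same $n$-type, for all $n$*, Topology 5 (1966), 241–243.

[HMR] P. Hilton, G. Mislin and J. Roitberg, *Localization of Nilpotent Groups and Spaces*, North-Holland, 1975.

[IKM] K. Iriye, D. Kishimoto and T. Matsushita, *Relative phantom maps*, Algebr. Geom. Topol. 19 (2019), 341–362; arXiv:1710.00475.

[KM] D. Kishimoto and T. Matsushita, *Relative phantom maps and rational homotopy*, arXiv:1907.12726.

[M] J. P. May, *Simplicial Objects in Algebraic Topology*, Van Nostrand, 1967.

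[MP] J. P. May and K. Ponto, *More Concise Algebraic Topology*, University of Chicago Press, 2012.

[MR] C. A. McGibbon and J. Roitberg, *Phantom maps and rational equivalences*, Amer. J. Math. 116 (1994), 1365–1379.

[Z] A. Zabrodsky, *On phantom maps and a theorem of H. Miller*, Israel J. Math. 58 (1987), 129–143.
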